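# Integer Onset Exponents in Deterministic Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klages and Dorfman conjectured that diffusion in periodic, antisymmetric, piecewise linear maps of uniform slope always crosses over from a linear law at small height $h$ to the law $h^2/6$ at large height. We determine which laws actually occur for continuous maps. In every analytic family the diffusion coefficient $D$ either vanishes for small $h$ or lies between two constant multiples of $h^k$, where $k$ is a positive integer. Every positive integer occurs, so the linear law is not universal. At large height the limit of $D/h^2$ can be any number in $(0,1/2)$. The proof reduces the dynamics exactly to a Markov chain whose transition probabilities are fixed, up to constants, by the times that intervals need to cover each other.

---

The way in which a transport coefficient rises from zero is among the simplest links between microscopic chaos and macroscopic physics. For chains of one-dimensional maps it was first estimated by treating escape through a small gap as a random walk [1]. Klages and Dorfman [2] computed the diffusion coefficient of a sawtooth map as a function of its height $h$ and found a crossover from $2h/3$ to $h^2/6$. They conjectured that a linear onset and the factor $1/6$ are shared by all antisymmetric piecewise linear maps of uniform slope. Exact series [3] and continuity estimates [4] have since been obtained for such maps. Knight and Klages [5] found the factor $1/2$ for discontinuous maps whose branches are lifted at fixed slope, and assigned these maps to a different universality class. Their onset is still linear, as it is for the small holes of Ref. [6]. The rigorous theory of small holes and metastable maps [7,8] gives transition rates proportional to the hole size, under the assumption that the holes lie in mixing components of the unperturbed system. This Letter drops that assumption and finds all onset exponents that are possible for continuous maps in the class of Ref. [2].

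Our maps $M:\mathbb R\to\mathbb R$ are continuous and piecewise linear with slope $\pm a$, and they satisfy $M(x+1)=M(x)+1$ and $M(-x)=-M(x)$. Let $c_1<\dots<c_N$ be the turning points in the cell $[0,1]$, and put $y_i=M(c_i)$, $y_0=0$, $y_{N+1}=1$. These values determine the map, since $a=\sum_i|y_{i+1}-y_i|$. The height is defined by $M([0,1])=[-h,1+h]$, so that $M_0$ maps each cell onto itself. A family $M_h$ is *analytic* if $N$ is fixed, the $y_i(h)$ are real analytic at $h=0$, and $y_i(0)\ne y_{i+1}(0)$. The diffusion coefficient is
$$
D(h)=\lim_{n\to\infty}\frac1{2n}\int_0^1\big(M_h^n(x)-x\big)^2dx .\tag{1}
$$
We write $f\asymp g$ if $f/g$ stays between two positive constants for all small $h>0$.

**Theorem.**

*(A) For every analytic family, either $D(h)=0$ for all small $h$, or*
$$
D(h)\asymp h^k\quad\text{for an integer }k\ge1. \tag{2}
$$
*If every subinterval of $[0,1]$ has an $M_0$-iterate equal to $[0,1]$, then (2) holds with $k=1$.*

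*(B) For every $k\ge1$ there is a family, with all $y_i$ affine in $h$, which satisfies (2) and has $D=h^2/6+O(h)$ as $h\to\infty$.*

*(C) For fixed $N$ and $h\to\infty$, uniformly in the turning values,*
$$
D=\frac16\,\frac{\sum_i|y_{i+1}^3-y_i^3|}{\sum_i|y_{i+1}-y_i|}+O(h). \tag{3}
$$
*For $N=2$ this gives $h^2/6$. With more turning points the limit of $D/h^2$ can be any number in $(0,1/2)$.*

The families in (B) are explicit. Divide $[0,1]$ into $2k-1$ blocks of length $\lambda=1/(2k-1)$. For $1\le j\le k$ let $A_j=[b_j,1-b_j]$ be the union of the $2j-1$ central blocks. On a block $[\xi,\xi+\lambda]$ that belongs to $A_j$ but not to $A_{j-1}$, let the graph pass successively through the values
$$
\xi,\quad(\xi+\lambda,\ \xi)^{k-j},\quad 1-b_j+h,\quad b_j-h,\quad(\xi+\lambda,\ \xi)^{k-j},\quad \xi+\lambda, \tag{4}
$$
where the exponent denotes repetition. Each block has total variation $(4k-1)\lambda+4h$, so the slope is uniform, $a=4k-1+4(2k-1)h$. For $k=1$ this is the sawtooth map of Ref. [2]. In general a particle must pass $k$ gaps of width of order $h$ in succession, and after each gap it is likely to be scattered back into $A_1$. We now show that such sequences of leaks govern every analytic family.

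Until further notice, statements hold for all sufficiently small $h>0$, and $C$ denotes constants independent of $h$. Finitely many analytic functions have a fixed order for small $h>0$. We use this fact throughout.

We may assume $a\ge3$. Indeed, $a$ is the mean number of preimages of a point, and almost every point has an odd number of them. If $a<3$, some $x$ has a single preimage, so one of the half-lines ending at $x$ is invariant. By translation and reflection all orbits then have bounded displacement, and $D=0$. (This is a simple case of the entropy bounds of Ref. [9].)

A *lap* is an open interval between consecutive turning points. All laps are longer than a constant $\ell>0$. The lap $G_n=(n-c_1,n+c_1)$, on which $M(x)=n+a(x-n)$, is called a *gate*. An interval that contains no lap is stretched by at least $a/2$. Hence every interval has an iterate containing a lap, and all iterates of a lap are longer than $\ell$.

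We say that a set $U$ *reaches* $W$ at cost $\kappa$ if $W$ is covered by finitely many images $M^{n_b}(I_b)$, where $I_b\subset U$ is an interval on which $M^{n_b}$ is affine and $\sum_b a^{n_b}\le\kappa$. Costs multiply under composition. A set is *anchored* if it is a finite union of closed intervals with analytic endpoints and the image of each component meets the set. The first lemma describes how such a set leaks.

**Lemma 1.** *For every anchored $U$ there are anchored sets $V\subset V^+$, obtained by enlarging the components of $U$, and an integer $T=\log_a(1/h)+O(1)$, with the following properties.*

*(i) $U$ reaches $V$ at cost $C$, and $V$ reaches $V^+$ at cost $C/h$.*

*(ii) $V^+\setminus V$ consists of finitely many intervals, each inside a lap. Suppose an orbit starts in $V$ and is outside $V^+$ at time $t$, and let $\tau$ be its last time in $V$ before $t$. Then $t>\tau+T$, and at the times $\tau+1,\dots,\tau+T$ the orbit visits these intervals in one of at most $C$ possible sequences.*

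*(iii) A lap that is not contained in $V$ is not contained in $V^+$.*

*(iv) Unless $V$ is invariant, its first $O(\log(1/h))$ images add a turning point to it or close a gap between two of its components.*

*Proof.* Put $U_n=U\cup M(U)\cup\dots\cup M^n(U)$. Every component of $U_n$ contains a component of $U$, so the number of components cannot increase with $n$. For each fixed $n$, the set $U_n$ lies within $o(1)$ of a finite union of cells that does not depend on $n$. The number of turning points in $U_n$ is therefore bounded. Both numbers are constant from some $n_1$ on.

Let $E$ be the number of ends of the components at that stage. Each end $e$ subsequently moves outward within a single lap, and we call its position $x_e(n)$. The map sends the component of $e$ into a definite component, and the outward direction at $e$ to the left or to the right. This singles out an end $\sigma(e)$. Since $U_{n+1}=U_n\cup M(U_n\setminus U_{n-1})$, for $n>n_1$ the point $x_{e'}(n+1)$ is the outermost of $x_{e'}(n)$ and the points $M(x_e(n))$ with $\sigma(e)=e'$. An end can move only if one of its $\sigma$-predecessors moved in the preceding step. From $n_2=n_1+E+1$ on, only ends on cycles of $\sigma$ move.

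Consider a cycle $e_1,\dots,e_p$, with indices modulo $p$. Extend the corresponding branches of $M$ affinely to the line. Their composition has slope $a^p$, so they have a periodic orbit, which is analytic in $h$. At each end let $u$ be the signed outward distance from the corresponding point of this orbit. The branches act as $u\mapsto au$, and the coordinates of the ends obey
$$
u_{j+1}(n+1)=\max\{u_{j+1}(n),\,a\,u_j(n)\},\qquad n\ge n_2 .
$$
Put $\delta=\max_ju_j(n_2)$. If $\delta\le0$, the cycle comes to rest within $p$ steps. If $\delta>0$ we call the cycle *active*, and then
$$
a^{\,n-n_2-p}\,\delta\le u_j(n)\le a^{\,n-n_2}\,\delta,\qquad n\ge n_2+p. \tag{5}
$$

Take $V=U_{n_2+E}$. If no cycle is active, $V$ is invariant and we put $V^+=V$. Otherwise, beyond each active end lies a nearest obstacle, either a turning point or another component of $V$. For each active cycle let $w$ be the smallest coordinate of its obstacles. No obstacle is reached at any fixed $n$, so (5) gives $\delta/w\to0$. By analyticity,
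$$
\delta/w\asymp h^\mu\quad\text{with an integer }\mu\ge1. \tag{6}
$$
Define $V^+$ by moving every active end out to the coordinate $\varepsilon\delta/h$, where the constant $\varepsilon$ is so small that $\varepsilon\delta/h<w/2$ for every active cycle. The midpoint between an active end and its obstacle is not in $V^+$, which proves (iii).

At the end where the maximum $\delta$ is attained, $V$ contains the segment $\delta\le u\le a^p\delta$. The images of this segment travel around the cycle. Together with $V$ they cover all coordinates up to any bound $w'\le w$ within $\log_a(w'/\delta)+O(1)$ steps. Summing the geometric series gives the cost $Cw'/\delta$. The choices $w'=\varepsilon\delta/h$ and $w'=w$ prove (i) and (iv).

Finally, a point of $M(V)\setminus V$ lies beyond an active end and has $u\le C\delta$. While its orbit stays outside $V$ and below $\varepsilon\delta/h$, it follows the cycle, and $u$ is multiplied by $a$ in each step. This proves (ii). ∎

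To turn growth into probabilities we use the Frobenius–Perron operator $(Pf)(y)=a^{-1}\sum_{M(x)=y}f(x)$ and a splitting of intervals that goes back to Hofbauer [10]. A *piece* is an open interval contained in a lap. The turning points cut its image into full laps and at most two shorter pieces. We *stop* the full laps and repeat the procedure with the shorter pieces.

Start from a piece $Q$, and give each descendant of generation $t\ge0$ the weight $a^{-t}$. Let $s(Q,Z')$ be the total weight of the stopped descendants equal to the lap $Z'$. Let $f_Q$ be the weighted sum of the indicator functions of the unstopped descendants, including $Q$. There are at most $2^t$ of these in generation $t$, so the sums converge and
$$
(1-P)f_Q=1_Q-\sum_{Z'}s(Q,Z')\,1_{Z'},\qquad \int f_Q\le 3. \tag{7}
$$
For two laps let $n(Z,Z')$ be the least $n$ such that $Z'\subset\bigcup_{j\le n}M^j(\bar Z)$.

**Lemma 2.** *Either some lap lies in a bounded invariant set for all small $h$, and then $D=0$, or every pair of laps has an integer $m=m(Z,Z')\ge0$ such that*
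$$
n(Z,Z')=m\log_a(1/h)+O(1). \tag{8}
$$
*In the second case $\bar Z$ reaches $Z'$ at cost $Ch^{-m}$, and $s(Q,Z')\le Ch^m$ for all pieces $Q\subset Z$. If a gate $G$ lies between $Z$ and $Z'$, then $m(Z,G)\le m(Z,Z')$.*

*Proof.* The iterates of $\bar Z$ are longer than $\ell$, and any fixed number of them stay within $o(1)$ of the cells that $Z$ meets. Hence two of the first few intersect. The union $U$ of all iterates preceding the later of the two is anchored. Lemma 1 applied to $U$ gives $V_0\subset V_0^+$. Applied to $V_j^+$ it gives $V_{j+1}\subset V_{j+1}^+$. Let $m(Z,Z')$ be the least $m$ with $Z'\subset V_m$, if there is one. The cost bound and the upper bound in (8) follow from (i).

Let $H(Q,x)$ be the total weight of all descendants of $Q$ that contain $x$. Counting as above gives $H\le4$, and $s(Q,Z')\le H(Q,x)$ for $x\in Z'$. We claim that
$$
H(Q,x)\le Ch\sup_{Q'\subset V_j^+}H(Q',x)\qquad\text{for }Q\subset V_j,\ x\notin V_j^+ . \tag{9}
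$$
Each descendant containing $x$ corresponds to an orbit from $Q$ to $x$. Group these orbits by the time $\tau$ in (ii), by their descendant of generation $\tau$, and by the sequence in (ii). For given $\tau$ there are at most $C2^\tau$ groups. Each group determines one unstopped descendant of generation $\tau+T$. Let $Q'$ be its intersection with the interior of the relevant interval of $V_j^+\setminus V_j$. Shrinking a piece can only delay stopping, so the remainder of every orbit in the group is counted in $H(Q',x)$. Since $\sum_\tau 2^\tau a^{-\tau-T}\le Ch$, this proves (9).

If $m\ge1$, property (iii) provides a point $x\in Z'\setminus V_{m-1}^+$. Applying (9) $m$ times gives $s(Q,Z')\le Ch^m$. Applying (ii) $m$ times shows that an orbit from $\bar Z$ to $x$ needs at least $m\log_a(1/h)-C$ steps, which completes (8). The same argument shows that anything reached from one of the $V_j$ in $O(\log(1/h))$ steps lies in a later one.

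Call $Z$ *trapped* if some $V_j$ is invariant. If $Z$ is not trapped, then by (iv) the $V_j$ keep gaining turning points or losing components. They must therefore contain arbitrarily long intervals, so $Z$ covers a translate of every lap.

Suppose that some lap is trapped. Restart the splitting whenever a lap is stopped. This gives a Markov chain on laps, with finitely many states modulo 1 and holding times with exponential tails. Every lap contains an interval that enters a translate of one of the finitely many bounded invariant sets just found. After enough restarts, almost every point of that interval is stopped on a lap inside the invariant set. Thus the time until confinement has exponential tails, the mean square displacement is bounded, and $D=0$.

Suppose that no lap is trapped. For $Z=G_0$ we can take $U=\bar G_0$, so the $V_j$ are intervals around 0 of unbounded length. By antisymmetry $G_0$ covers every lap in $O(\log(1/h))$ steps. Every lap covers some gate in such a time, so all $m(Z,Z')$ exist.

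For the last assertion let $Z$ lie to the left of $G_n$ and $Z'$ to the right. The component of $V_m$ containing $Z'$ contains a component of $U$. The latter is longer than $\ell$ and lies to the left of $n+o(1)$. Hence $V_m\supset[n-\ell/2,n+c_1]$, and this interval covers $G_n$ in bounded time. Now use (8). ∎

From here on we assume the second alternative. Let $d$ denote the distance between the midpoints of $Z$ and $Z'$. Long jumps are negligible. An orbit that crosses an integer lands within $h$ of it, so successive crossings are at least $\log_a(1/h)-C$ steps apart. A lap at distance $d$ can therefore be stopped only in a generation $t\ge(d-4)(\log_a(1/h)-C)$, and also $d\le2t+2$. The stopped laps of generation $t$ have total weight at most $C(2/3)^t$. Fix $K$ larger than all $m(Z,Z')$ with $d\le3$. Then there is a constant $L\ge3$ such that
$$
\sum_{d>L}s(Q,Z')\,d^2\le h^K\qquad(Q\subset Z). \tag{10}
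$$

The weights $s$ need not attain the upper bound of Lemma 2, because $Z'$ may be covered by several branches without being covered by any single one. We therefore modify the stopping rule. For each $Z'\ne Z$ with $d\le L$, choose a cover of cost $Ch^{-m}$, $m=m(Z,Z')$, and trim its intervals $I_b$ so that their images tile $Z'$. Put $\theta_b=\varepsilon h^m a^{n_b}$, with a constant $\varepsilon$ so small that the sum of all $\theta_b$, over all $Z'$, is at most 1. Write
$$
1_Z=\sum_b\theta_b1_{I_b}+\sum_b\theta_b1_{Z\setminus I_b}+\Big(1-\sum_b\theta_b\Big)1_Z .
$$
Stop each term of the first sum after $n_b\ge1$ iterations. These terms deliver exactly $\varepsilon h^m1_{Z'}$ to each $Z'$. Their time-integrated mass is at most $Ch^m\max_bn_b\le C$ for each $Z'$. The other terms are pieces of $Z$ with total coefficient at most 2, and we treat them by (7).

Let $\chi_Z=1_Z/|Z|$. Adding up all densities before stopping and dividing by $|Z|$, we obtain $g_Z\ge0$ with
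$$
(1-P)g_Z=\chi_Z-\sum_{Z'}q(Z,Z')\chi_{Z'},\qquad \int g_Z\asymp1, \tag{11}
$$
$$
q(Z,Z')\asymp h^{m(Z,Z')}\quad(0<d\le L),\qquad \sum_{d>L}q(Z,Z')\,d^2\le Ch^K . \tag{12}
$$
We make these choices periodically. Integrating (11) shows that $q$ is a stochastic matrix.

Start the Markov chain $q$ at $G_0$ and run it until its next visit to a gate. Let $p_n$ be the probability that this *excursion* ends at $G_n$. Let $\nu(Z)$ be the expected number of visits to $Z$ before the end, and put $g=\sum_Z\nu(Z)g_Z$. Then (11) gives
$$
(1-P)g=\chi_{G_0}-\sum_np_n\chi_{G_n}. \tag{13}
$$
For fixed $h$, the excursion length, the steps and the functions $g_Z$ have exponential tails, so all second moments are finite.

**Lemma 3.** *The diffusion coefficient is $D=\sum_nn^2p_n\big/\big(2\int g\big)$.*

*Proof.* Every interval has an iterate containing a lap, and hence one containing an integer. All later iterates contain this fixed point, and their union is unbounded. So every interval eventually covers the circle $\mathbb R/\mathbb Z$. A piecewise linear expanding circle map with this property has a unique invariant probability density $\rho$, and $P^nf\to\rho\int f$ exponentially in variation for every periodic $f$ of bounded variation [11]. The velocity $v(x)=M(x)-x$ is odd and $\rho$ is even. Expanding the square in (1) gives the Green–Kubo formula
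$$
D=\frac12\int_0^1v^2\rho+\sum_{n\ge1}\int_0^1v\,P^n(v\rho). \tag{14}
$$

Since $P$ commutes with reflection, we may replace $g$ and $p_n$ by their even parts. Put $\bar g(x)=\sum_ng(x+n)$ and $\bar g_1(x)=\sum_n(x+n)g(x+n)$. Periodizing (13) gives $P\bar g=\bar g$, so $\bar g=\rho\int g$. Next multiply (13) by $x$ and periodize. Using $xPg=P(xg+vg)$ and $\sum np_n=0$, we get $(1-P)\bar g_1=P(v\bar g)$. Iteration and mixing give
$$
\int_0^1v\bar g_1=\sum_{n\ge1}\int_0^1vP^n(v\bar g).
$$
Finally, integrate (13) against $x^2$:
$$
\sum_nn^2p_n=\int_{\mathbb R}(2xv+v^2)\,g=\int_0^1(2v\bar g_1+v^2\bar g)=2D\int g .\qquad ∎
$$

We can now prove (2). Let $\pi$ be the stationary probability of the gate in the chain reduced modulo 1, which is finite and irreducible. The mean excursion length is $1/\pi$, so $\int g\asymp1/\pi$. Let $\alpha$ be the probability that the excursion reaches $G_1$, $G_{-1}$, or a lap beyond them. For a gate $G\ne Z$ within distance 2 of $Z$, Eq. (12) and the last assertion of Lemma 2 give
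$$
\sum_{Z'\text{ at or beyond }G}q(Z,Z')(1+d^2)\le C\,q(Z,G). \tag{15}
$$
Thus the first step that reaches or passes $G_{\pm1}$ lands on $G_{\pm1}$ with conditional probability at least $1/C$, and it has bounded conditional second moment. If the excursion continues, each later step that leaves the laps between two neighboring gates has the same two properties. The number of these steps is dominated by a geometric variable. Hence $\sum n^2p_n\asymp1-p_0\asymp\alpha$, and
$$
D\asymp\pi\alpha . \tag{16}
$$

The number $\alpha$ is an absorption probability of a finite chain, in which all laps at or beyond $G_{\pm1}$ are lumped into one state. In a finite chain, stationary and absorption probabilities are ratios of sums of products of off-diagonal transition probabilities, with the sums running over directed trees and forests [12]. No subtraction occurs in these formulas. By (12), every factor is comparable to an integer power of $h$. Therefore $D\asymp h^k$ with an integer $k$.

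To see that $k\ge1$, note that $M_0$ keeps any lap $Z\ne G_n$ on one side of $n$, so $m(Z,G_n)\ge1$. The quantity $\pi(1-p_0)$ is at most the stationary probability of a step onto a gate from a different lap. This probability is at most $Ch$.

The exponent is easy to evaluate when the laps are arranged in levels. Let $Z_*$ be the lap containing $1/2$. Suppose the laps modulo 1 have levels $1,\dots,k+1$, where $Z_*$ has level 1 and only the gate has level $k+1$. Suppose also that:

1. every lap covers $Z_*$, translated to a cell that the lap meets, in bounded time;
2. passing from a lap of level $i$ to cover one of level $j>i$ takes at least $(j-i)\log_a(1/h)-C$ steps;
3. $n(Z_*,G_0)=k\log_a(1/h)+O(1)$.

By antisymmetry $Z_*$ also covers $G_1$ and $G_0$ also covers $Z_*-1$, so no lap is trapped. Let $\pi_j$ be the stationary probability of the levels above $j$, with $\pi_0=1$. The flow out of these levels is at least $\pi_j/C$ by condition 1. It equals the flow into them, so by condition 2
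$$
\pi_j\le C\sum_{i=1}^{j}\pi_{i-1}h^{\,j+1-i}.
$$
Induction gives $\pi=\pi_k\le Ch^k$. Conversely, $Z_*$ has stationary probability at least $1/C$, so condition 3 gives $\pi\ge h^k/C$. The step from $G_0$ to $Z_*$ has probability at least $1/C$. From $Z_*$, the exits to the right and to the left have comparable probabilities, by the forest formula and the mirror symmetry of the exponents $m$. Hence $\alpha\asymp1$, and $D\asymp h^k$.

Under the extra hypothesis in (A), give level 1 to every lap except the gate. Each lap has a bounded iterate containing all turning points of a cell. The next iterate overshoots both cell boundaries by $h$, and it covers the gates after $\log_a(1/h)+O(1)$ more steps. The three conditions hold with $k=1$, which completes (A).

For the map (4), give a lap other than the gate the least level $j$ for which it lies in $A_j$. The image of every lap contains a block, and the image of every block contains $A_1\supset Z_*$. This is condition 1. A block in $A_j$ but not in $A_{j-1}$ has the image $M(A_j)=[b_j-h,1-b_j+h]$, and both ends of $A_j$ are fixed points with slope $+a$. The iterates of $A_j$ therefore need $\log_a(1/h)+O(1)$ steps to extend a fixed distance beyond $A_j$. After a bounded number of further steps they cover $A_{j+1}$, or the gates if $j=k$. This gives conditions 2 and 3, so $D\asymp h^k$.

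The limit of large height is simpler, and amounts to an error bound for the random walk approximation of Refs. [1,2]. For periodic $f$, the derivative of $Pf$ consists of the transported derivative of $f$, reduced by $1/a$, and of jumps at the turning values. This gives an inequality of Lasota–Yorke type [13] for the variation on the circle,
$$
\operatorname{Var}Pf\le a^{-1}\big(\operatorname{Var}f+2N\|f\|_\infty\big). \tag{17}
$$
Here $2h\le a\le(N+1)(2h+1)$. On functions of mean zero, $P$ therefore contracts the variation by a factor $O(1/h)$. It follows that (14) holds and that $\operatorname{Var}\rho$ and $\|\rho-1\|_\infty$ are $O(1/h)$. Both $\|v\|_\infty$ and $\operatorname{Var}(v\rho)$ are $O(h)$, so the sum in (14) is $O(h)$. Thus $D=\frac12\int_0^1M^2+O(h)$, and integration over the linear branches gives (3).

For $N=2$, and for the maps (4), every turning value is $\pm h+O(1)$ or $O(1)$, and (3) gives $h^2/6+O(h)$. This completes (B). Now add $r$ teeth between the levels $\beta h$ and $\gamma h$, $0<\beta<\gamma<1$, to the first rising branch of the sawtooth, together with their mirror images. Then
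$$
\lim_{h\to\infty}\frac D{h^2}=\frac{1+r(\gamma^3-\beta^3)}{6+6r(\gamma-\beta)} .
$$
For large $r$ this is close to 0 if $\gamma$ is small, and close to $1/2$ if $\beta$ is near 1. It tends to $1/6$ as $\gamma\to\beta$. By continuity it takes every value in $(0,1/2)$, which proves (C).

For completeness we also derive the small-height prefactor of the original sawtooth map, along the lines of the small-hole theory [7,8]. In (14), replace $v$ by the integer jump $\eta(x)=\lfloor M(x)\rfloor-\lfloor x\rfloor$, which differs from it by a coboundary. It equals $\pm1$ on two intervals of length $2h/a$. Since $a\ge3$, the variation of $\rho$ is bounded uniformly in $h$ [13]. Odd functions satisfy $\|f\|_\infty\le\frac14\operatorname{Var}f$, so by (17) $P$ contracts their variation by $2/a$. The odd function $P(\eta\rho)$ has bounded variation and is supported in $[-h,h]$. For $\log_a(1/h)-C$ steps it is merely stretched and does not meet the support of $\eta$. Its variation is then $O(h)$, so the correlation sum is $O(h^2)$.

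The density $\rho$ varies only through jumps of size at most $Ca^{-n}$ at the points $\pm M^n(c_1)$. Modulo 1 these points are $\pm a^{n-1}h$ until they leave the gate. Hence $|\rho(x)-\rho(1/2)|\le C\min(1,h/|x|)$ for $|x|\le1/2$. Normalization gives $\rho=1+O(h\log(1/h))$ on the support of $\eta$, and so
$$
D=\tfrac23h+O\big(h^2\log(1/h)\big). \tag{18}
$$

Three comments close this Letter. (a) Both laws of Ref. [2] are correct for the sawtooth map, but neither is universal in the class for which they were conjectured. The bounds (2) hold for every small $h$, so coarse-graining cannot restore the linear law. For the map (4) with $k=2$, the diffusion coefficient is of order $h^2$ at both ends, and the exponent does not change at all. (b) What is universal for continuous maps is the integrality of the onset exponent. Every slow passage runs along a periodic sequence of branches, and its probability is set by the ratio (6) of two analytic functions. The exponent follows from finitely many covering times (8) through the tree formulas. (c) Statement (A) does not assert that $D/h^k$ converges. Its proof also uses continuity and piecewise linearity, and we make no claim about the possible exponents of discontinuous or smooth maps.

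---

[1] T. Geisel and J. Nierwetberg, Phys. Rev. Lett. **48**, 7 (1982); M. Schell, S. Fraser, and R. Kapral, Phys. Rev. A **26**, 504 (1982); H. Fujisaka and S. Grossmann, Z. Phys. B **48**, 261 (1982).

[2] R. Klages and J. R. Dorfman, *Backscattering-induced crossover in deterministic diffusion*, arXiv:chao-dyn/9607003; published as *Dynamical crossover in deterministic diffusion*, Phys. Rev. E **55**, R1247 (1997).

[3] J. Groeneveld and R. Klages, J. Stat. Phys. **109**, 821 (2002); G. Cristadoro, J. Phys. A **39**, L151 (2006).

[4] G. Keller, P. J. Howard, and R. Klages, Nonlinearity **21**, 1719 (2008).

[5] G. Knight and R. Klages, Nonlinearity **24**, 227 (2011).

[6] G. Knight, O. Georgiou, C. P. Dettmann, and R. Klages, Chaos **22**, 023132 (2012).

[7] G. Keller and C. Liverani, J. Stat. Phys. **135**, 519 (2009).

[8] C. González-Tokman, B. R. Hunt, and P. Wright, Ergodic Theory Dynam. Systems **31**, 1345 (2011); D. Dolgopyat and P. Wright, Stoch. Dyn. **12**, 1150005 (2012). These works are the closest precedent for the reduction to a Markov chain. They treat mixing components joined by an irreducible set of first-order rates, which excludes the passages through transient regions that produce $k>1$ in (4). For recent extensions in other directions see C. González-Tokman and J. Peters, arXiv:2505.22996, and Á. Komálovics and P. Bálint, arXiv:2609.11704.

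[9] Ll. Alsedà, J. Llibre, F. Mañosas, and M. Misiurewicz, Nonlinearity **1**, 463 (1988).

[10] F. Hofbauer, Israel J. Math. **34**, 213 (1979).

[11] F. Hofbauer and G. Keller, Math. Z. **180**, 119 (1982).

[12] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 2nd ed. (Springer, New York, 1998), Chap. 6, Sec. 3.

[13] A. Lasota and J. A. Yorke, Trans. Amer. Math. Soc. **186**, 481 (1973). For laps longer than $\ell$, their argument gives $\operatorname{Var}Pf\le(2/a)\operatorname{Var}f+(2/a\ell)\|f\|_1$.
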